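\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\title{Integral points on curves with two points at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\begin{abstract}
We bound the number of $S$-integral points on a fixed curve of positive genus with at least two points at infinity. If $s=\#S$ and $r$ is the Mordell--Weil rank, the number is at most $\exp(c\sqrt{s(r+s)})$, uniformly over all number fields. For fixed $s$ it is bounded by a polynomial in $r$. Earlier bounds were exponential in $r$, or required three points at infinity. We also show that a given number field is generated by at most $O(\log N)$ of the first $N$ irreducible integer fibres of a cover of the line, unless the cover is cyclic and totally ramified at infinity. This last bound is best possible.
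\end{abstract}
\maketitle

\section{Introduction and statements of the results}

Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g\geq1$ over a number field $k$, and let $t\in k(X)$ be non-constant. Let $K$ be a finite extension of $k$, and let $S$ be a finite set of places of $K$ that contains the archimedean ones. The theorem of Siegel \cite{Sie}, in its $S$-integral form, says that only finitely many $P\in X(K)$ satisfy
\begin{equation}\label{int}
t(P)\in\mathcal O_{K,S}.
\end{equation}
The poles of $t$ are the \emph{points at infinity}, and the solutions of \eqref{int} are the \emph{$S$-integral points}.

We fix $X$ and $t$, and ask how the number of integral points depends on $K$ and $S$. With three or more points at infinity it can be bounded with no reference to the Jacobian $J$ of $X$. With fewer, the established general bounds grow exponentially with the rank of $J(K)$. We remove this exponential growth when there are two points at infinity.

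\noindent\textbf{Definition of the rank of a set of points.} The rank of $\PP\subset X(K)$ is the rank of the subgroup of $J(K)$ generated by the classes $[P-Q]$ with $P,Q\in\PP$. It does not exceed $\rank J(K)$.

Constants denoted by $c,c_0,c_1,\dots$, and those implied by $\ll$, $\asymp$ and $O(\cdot)$, depend only on $k$, $X$ and $t$ unless we say otherwise. We write $\Delta_K$ for the discriminant of $K$. Our main result is the following.

\begin{thm}\label{main}
Suppose that $t$ has at least two distinct poles, and that its poles are $k$-rational. Let $\PP$ be a set of $S$-integral points in $X(K)$, of rank $r$, and put $s=\#S$.

(i) We have
$$\#\PP\leq\exp\Big(c\sqrt{s(r+s)}\Big).$$

(ii) With an implied constant that also depends on $s$, we have
$$\#\PP\ll (r+2)^{s+2}\log(r+2).$$
\end{thm}

The poles can always be made rational by a fixed extension of $k$. This leaves $r$ unchanged and multiplies $s$ by a bounded factor. Part (i) places no restriction on the degree of $K$.

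\begin{cor}\label{disc}
In the setting of Theorem \ref{main}, for every $\eta>0$ there is a constant $C(\eta)$, independent of $K$ and $S$, such that
$$\#\PP\leq C(\eta)^s\,|\Delta_K|^{\eta}.$$
For fixed $s$ we have $\#\PP\ll(\log 3|\Delta_K|)^{s+3}$.
\end{cor}

Our second theorem concerns the number fields that occur in the fibres of a cover. Here the genus may be zero.

\begin{thm}\label{fibres}
Let $X$ be a curve over $\Q$, and let $t\in\Q(X)$ have degree $\nu\geq2$. Suppose that $t$ has more than one pole, or that $\overline\Q(X)/\overline\Q(t)$ is not a cyclic extension. For each integer $\tau$ choose $P_\tau\in t^{-1}(\tau)$. Then, uniformly for $N\geq2$ and for all number fields $K$ of degree $\nu$,
$$\#\{1\leq\tau\leq N:\ \Q(P_\tau)\cong K\}\ll\log N.$$
\end{thm}

The curve $y^2=t^2+1$ with $K=\Q(\sqrt2)$ shows that $\log N$ cannot be lowered in general. The curve $y^2=t$ shows that the hypothesis cannot be dropped.

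\begin{thm}\label{twist}
Let $f\in\Z[x]$ have even degree at least $4$ and no multiple root. Let $d$ be a non-zero integer with $\omega(d)$ distinct prime factors. The number of integer solutions of $dy^2=f(x)$ is
$$\ll_f(\omega(d)+2)^3\log(\omega(d)+2).$$
\end{thm}

In genus one, Silverman \cite{Sil1} obtained bounds that are exponential in $r+s$. The base of the exponential has since been reduced in various settings; see Helfgott and Venkatesh \cite{HV} and, for quadratic twists, Choi \cite{Ch}. For $g\geq2$, Dimitrov, Gao and Habegger \cite{DGH} bound even the rational points by $c^{r+1}$. Yu, Yuan and Zhou \cite{YYZ} made this explicit, with a base that tends to $1$ as $g$ grows. For a fixed curve, all of these bounds are exponential in $r$.

The rank is controlled by the $2$-torsion of a class group. In place of Corollary \ref{disc}, such bounds therefore give a fixed power of $|\Delta_K|$. For the equation in Theorem \ref{twist} they give a bound exponential in $\omega(d)$, as does the work of Evertse and Silverman \cite{ES}.

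The closest earlier result is due to Corvaja and Zannier \cite{CZ}. For curves with at least three points at infinity, they bound the number of integral points in terms of the curve, the degree of $K$ and $s$. Their argument uses the Subspace Theorem and needs the third point. Thus the new case of Theorem \ref{main} is that of exactly two poles.

The fields $\Q(P_\tau)$ were studied by Dvornicich and Zannier \cite{DZ}, and later by Bilu and Luca \cite{BL}. Zannier \cite{Za} considered how many of the first $N$ of them contain a given field, and obtained $o(N^\eta)$ under suitable assumptions. When the Galois closure of the cover has three or more poles, \cite{CZ} gives $O(1)$ in Theorem \ref{fibres}. The remaining covers in that theorem have Galois closure with exactly two poles. They include $y^2=f(t)$ with $\deg f$ even, and every non-cyclic cubic cover that is totally ramified at infinity.

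We do not obtain a bound free of the rank, and we do not treat curves with a single point at infinity. The method of Caporaso, Harris and Mazur \cite{CHM, Ab, Pa} deduces rank-free bounds, over fields of bounded degree, from the conjectures of Lang and Vojta. A proof of Vojta's conjecture has recently been announced \cite{OAI}. We have not checked it and we do not use it. If it is confirmed, one expects that method to give inexplicit rank-free bounds in the positive genus, bounded degree cases of our results. The method gives no control as the degree of $K$ grows, and that uniformity is the content of Theorem \ref{main}(i) and the first part of Corollary \ref{disc}.

We start from Mumford's gap principle \cite{Mu}. As in \cite{Sil1, HV}, we strengthen it by sorting the points according to their local behaviour, and then count them by packing a sphere. With two points at infinity, the local gain exactly cancels the main term in Mumford's formula. Similar points are then separated by an angle of almost $90^\circ$ or more, and there are few of them.

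We must also show that the heights occupy few dyadic ranges. Siegel's argument treats each coset of $mJ(K)$ separately, which costs a factor exponential in $r$. We instead apply Roth's method once, over the field generated by all the relevant division points. The number of variables required is only the logarithm of the number of places involved. Stephan \cite{St} recently obtained a saving of a related kind, by treating several systems of weights together in the Subspace Theorem.

Section \ref{prelim} collects standard tools. Part I consists of Sections \ref{partI}, \ref{band} and \ref{roth}, and proves Theorem \ref{main} and Corollary \ref{disc}. Part II consists of Sections \ref{partII} and \ref{ram}, and proves Theorems \ref{fibres} and \ref{twist}.

\section{Preliminaries}\label{prelim}

\subsection{Heights and Local Distances}
For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\Q$. Put $n_v=[K_v:\Q_v]/[K:\Q]$, so that the absolute logarithmic height is $h(\beta)=\sum_v n_v\log^+|\beta|_v$.

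The symbol $O_v(1)$ denotes a quantity bounded by a constant that depends only on the fixed data and on the place of $\Q$ below $v$, and that is zero for all but finitely many places of $\Q$. Hence $\sum_v n_vO_v(1)=O(1)$, uniformly in $K$.

Fix a projective embedding of $X$ over $k$. For distinct points $P,Q$ with coordinate vectors $\mathbf x,\mathbf y$, put
$$\delta_v(P,Q)=-\log\frac{\|\mathbf x\wedge\mathbf y\|_v}{\|\mathbf x\|_v\|\mathbf y\|_v}\geq0.$$
We use Euclidean norms at archimedean places and maximum norms elsewhere. At a finite place, $\delta_v(P,Q)>0$ exactly when $P$ and $Q$ have the same reduction.

The following facts can be found in \cite{Sil2} and \cite[Chapter 2]{BG}. The function $\delta$ is a local height for the diagonal of $X\times X$, and $\delta(\cdot,A)$ is a local height for a fixed point $A$. We have
\begin{equation}\label{tri}
\delta_v(P,Q)\geq\min\{\delta_v(P,A),\delta_v(Q,A)\}-O_v(1).
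\end{equation}
In particular, as $A$ runs over a fixed finite set, all but the largest of the numbers $\delta_v(P,A)$ are $O_v(1)$. If a fixed function $\varphi$ has polar divisor $\sum e_AA$, then
\begin{equation}\label{weil}
\log^+|\varphi(P)|_v=\sum_A e_A\,\delta_v(P,A)+O_v(1).
\end{equation}
Finally, any two heights on a curve that belong to divisors of positive degree have the same order of magnitude, once either is sufficiently large.

\subsection{Mumford's Formula}
Let $A_1,\dots,A_n$ be the distinct poles of $t$, where $n\geq2$, and let $D=A_1+\dots+A_n$. For $P$ not a pole, put
$$h_A(P)=\sum_v n_v\delta_v(P,A),\qquad h_D(P)=\sum_{i=1}^n h_{A_i}(P).$$
The N\'eron--Tate pairing $\langle\cdot,\cdot\rangle$ attached to the theta divisor is positive definite on $J(\overline\Q)\otimes\R$. Mumford's formula (\cite{Mu}; see also \cite[Sections 8.10 and 9.4]{BG}) states that, for a fixed point $A$ and distinct points $P,Q\neq A$,
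\begin{equation}\label{mum0}
\sum_v n_v\delta_v(P,Q)=h_A(P)+h_A(Q)-\langle[P-A],[Q-A]\rangle+O(1).
\end{equation}

\noindent\textbf{Definition of $z(P)$.} We put $z(P)=\frac1n\sum_i[P-A_i]\in J(\overline\Q)\otimes\R$.

We have $[P-A_i]=z(P)-a_i$, with fixed vectors $a_i$ whose sum is zero. Averaging \eqref{mum0} over the poles therefore gives
\begin{equation}\label{mum}
\sum_v n_v\delta_v(P,Q)=\frac{h_D(P)+h_D(Q)}{n}-\langle z(P),z(Q)\rangle+O(1).
\end{equation}
Moreover $|z(P)|^2\ll h_D(P)+1$, and there are positive constants $c_0,H_0$ such that
\begin{equation}\label{norm}
|z(P)|^2\geq c_0h_D(P)\qquad\text{whenever } h_D(P)\geq H_0.
\end{equation}
We will increase $H_0$ when convenient. If $\PP$ has rank $r$, the vectors $z(P)$ with $P\in\PP$ span a space of dimension at most $r+1$.

\subsection{Discriminants and Ranks}

\begin{lemma}\label{rank}
For every finite extension $F$ of $k$ we have
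$$\rank J(F)\ll[F:\Q]+\log|\Delta_F|.$$
For every non-zero integer $d$ we have $\rank J(k(\sqrt d))\ll\omega(d)+1$.
\end{lemma}

\begin{proof}
Let $B$ be an abelian variety of dimension $g$ whose $2$-torsion is rational over a number field $F'$. Let $\Sigma$ consist of the places of $F'$ that are archimedean, divide $2$, or are bad for $B$. The proof of the weak Mordell--Weil theorem gives
$$\rank B(F')\leq2g\big(\#\Sigma+\dim_{\mathbb F_2}\mathrm{Cl}(F')[2]\big).$$

For the first assertion take $B=J$ and $F'=F(J[2])$. Then $\#\Sigma\ll[F:\Q]$ and $\log|\Delta_{F'}|\ll[F:\Q]+\log|\Delta_F|$. By Minkowski's bound, the class number of $F'$ is at most $\zeta(2)^{[F':\Q]}|\Delta_{F'}|$.

For the second, the rank is at most the sum of the ranks over $k$ of $J$ and of its quadratic twist by $d$. The twist has rational $2$-torsion over the fixed field $k(J[2])$, and for it $\#\Sigma\ll\omega(d)+1$.
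\end{proof}

\begin{lemma}\label{dim}
Let $H\geq1$. The vectors $z(P)$ with $P\in X(K)$ and $h_D(P)\leq2H$ span a space of dimension $O(H)$. The implied constant also depends on $[K:\Q]$.
\end{lemma}

\begin{proof}
Let $F\subset K$ be the field generated over $k$ by these points. It is generated by at most $[K:\Q]$ of them, and so over $\Q$ by boundedly many numbers of height $O(H)$. Some linear combination of these numbers with bounded integer coefficients is a primitive element $\alpha$ of $F$, and $h(\alpha)\ll H$.

Let $m=[F:\Q]$. The discriminant of the minimal polynomial of $\alpha$ over $\Z$ is a multiple of $\Delta_F$. By Mahler's inequality \cite{Mah}, its absolute value is at most $m^me^{m(2m-2)h(\alpha)}$. Thus $\log|\Delta_F|\ll H$. The vectors lie in $J(F)\otimes\R$, and Lemma \ref{rank} applies.
\end{proof}

\subsection{Vectors at Almost Right Angles}
The following is a form of a classical bound of Rankin \cite{Ra}.

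\begin{lemma}\label{sphere}
Let $\rho\geq3$ and $0<\epsilon\leq1/16$. Let $z_1,\dots,z_M$ be unit vectors in $\R^\rho$ with $\langle z_i,z_j\rangle\leq\epsilon$ for $i\neq j$. Then, with an absolute implied constant,
$$M\ll\epsilon^{-3/2}\rho^{-1/2}e^{8\epsilon\rho}.$$
\end{lemma}

\begin{proof}
Let $x$ be a unit vector, and suppose that $m$ of the $z_i$ satisfy $\langle z_i,x\rangle\geq\sqrt{2\epsilon}$. The square of the length of their sum lies between $2\epsilon m^2$ and $m+\epsilon m^2$. Hence $m\leq1/\epsilon$.

For $x$ uniformly distributed on the sphere, each $z_i$ satisfies this inequality with a probability
$$p\gg\sqrt\rho\int_{\sqrt{2\epsilon}}^{2\sqrt{2\epsilon}}(1-y^2)^{(\rho-3)/2}\,dy\gg\sqrt{\epsilon\rho}\;e^{-8\epsilon\rho}.$$
Here we used $1-y^2\geq e^{-2y^2}$ for $y^2\leq1/2$. Taking expectations gives $Mp\leq1/\epsilon$.
\end{proof}

\section{Part I: Strategy, outline and definitions}\label{partI}

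Let $K$, $S$, $\PP$, $r$ and $s$ be as in Theorem \ref{main}. Note that $[K:\Q]\leq2s$.

\noindent\textbf{Definition of bands.} For $H\in\{1,2,4,\dots\}$, the \emph{band of level $H$} is the set of $P\in\PP$ with $H\leq h_D(P)<2H$.

\noindent\textbf{Definition of small and large points.} Relative to a power of two $H_1$, which is chosen below, a point $P$ is \emph{small} if $h_D(P)<H_1$, and \emph{large} otherwise.

\begin{prop}\label{psmall}
The number of small points is at most $e^{csH_1}$.
\end{prop}

\begin{proof}
By \eqref{weil}, a small point has $h(t(P))\ll H_1$. Loher and Masser \cite{LM} proved that a number field of degree $d$ contains $O(d\log(2d)\,e^{2dH})$ numbers of height at most $H$. Each value of $t$ is taken boundedly often.
\end{proof}

\begin{prop}\label{pband}
There are constants $c_1,c_2$ with the following property. Consider a band of level $H\geq H_0$ whose vectors $z(P)$ span a space of dimension at most $\rho$, where $\rho\geq3$. If $c_1/H\leq\epsilon\leq1/16$, the number of points in the band is
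$$\ll(c_2/\epsilon)^s\,\epsilon^{-3/2}\rho^{-1/2}e^{8\epsilon\rho}.$$
\end{prop}

\begin{prop}\label{pscales}
The number of non-empty bands is $\ll c^s(r+2)\log(r+2)$.
\end{prop}

These two propositions are proved in Sections \ref{band} and \ref{roth}. We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Choose $H_1\asymp\sqrt{1+r/s}$ with $H_1\geq\max\{H_0,16c_1\}$. Take $\epsilon=c_1/H_1$ and $\rho=r+3$. Each of $sH_1$, $s\log(c_2/\epsilon)$ and $\epsilon\rho$ is $O(\sqrt{s(r+s)})$. So each of the bounds in the three propositions is at most $\exp(O(\sqrt{s(r+s)}))$, and (i) follows.

(ii) Here constants may depend on $s$. Take for $H_1$ a sufficiently large constant, so that there are $O(1)$ small points. For a band of level $H\geq H_1$, let $\rho-3$ be the dimension of the span of its vectors. Then $\rho\leq r+4$, and $\rho\ll H$ by Lemma \ref{dim}. Put
\begin{equation}\label{eps}
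\epsilon=\min\{1/16,\ C/\rho\}.
\end{equation}
If the constants $C$ and $H_1$ are large enough, then $\epsilon H\geq c_1$. Also $1/\epsilon\ll\rho$ and $\epsilon\rho\ll1$. By Proposition \ref{pband}, the band has $O(\rho^{s+1})$ points. Now apply Proposition \ref{pscales}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disc}]
By Lemma \ref{rank} we have $r\ll s+\log|\Delta_K|$. For every $\theta>0$ we have $\sqrt{s(r+s)}\leq\theta(r+s)+s/\theta$. The first assertion follows from (i) with $\theta$ small, and the second follows from (ii).
\end{proof}

\section{Points in one band (I), the proof of Proposition \ref{pband}}\label{band}

\noindent\textbf{Definition of the type and of $u(P)$.} For $P\in\PP$ and $v\in S$, choose a pole $A_v(P)$ that maximizes $\delta_v(P,A)$. The family $(A_v(P))_{v\in S}$ is the \emph{type} of $P$. There are at most $n^s$ types. We put
$$u_v(P)=n_v\,\delta_v(P,A_v(P)),\qquad u(P)=(u_v(P))_{v\in S}.$$

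For $v\notin S$, \eqref{int} and \eqref{weil} give $\delta_v(P,A_i)=O_v(1)$ for every $i$. For $v\in S$, the same holds for every pole other than $A_v(P)$. Therefore
\begin{equation}\label{usum}
h_D(P)-O(1)\leq\sum_{v\in S}u_v(P)\leq h_D(P).
\end{equation}

The next lemma is our gap principle. It is the step that requires two poles.

\begin{lemma}\label{gap}
If $P,Q\in\PP$ are distinct and have the same type, then
$$\langle z(P),z(Q)\rangle\leq\frac12\|u(P)-u(Q)\|_1-\sum_{v\notin S}n_v\delta_v(P,Q)+O(1).$$
\end{lemma}

\begin{proof}
Apply \eqref{tri} with $A=A_v(P)=A_v(Q)$. Using $2\min\{a,b\}=a+b-|a-b|$ and \eqref{usum}, we get
\begin{align*}
\sum_{v\in S}n_v\delta_v(P,Q)&\geq\sum_{v\in S}\min\{u_v(P),u_v(Q)\}-O(1)\\
&\geq\frac{h_D(P)+h_D(Q)}2-\frac12\|u(P)-u(Q)\|_1-O(1).
\end{align*}
Compare this with \eqref{mum}. Since $n\geq2$ and $h_D\geq0$, the terms in $h_D$ may be discarded.
\end{proof}

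\begin{lemma}\label{cell}
Let $H$, $\rho$ and $\epsilon$ be as in Proposition \ref{pband}, with $c_1$ sufficiently large. Let $\mathcal C$ be a subset of the band in which all points have the same type, and any two satisfy $\|u(P)-u(Q)\|_1\leq c_0\epsilon H$. Then
$$\#\mathcal C\ll\epsilon^{-3/2}\rho^{-1/2}e^{8\epsilon\rho}.$$
\end{lemma}

\begin{proof}
Let $P,Q\in\mathcal C$ be distinct. By Lemma \ref{gap} and $\epsilon H\geq c_1$,
$$\langle z(P),z(Q)\rangle\leq\tfrac12c_0\epsilon H+O(1)\leq c_0\epsilon H.$$
By \eqref{norm}, this is at most $\epsilon|z(P)||z(Q)|$. Apply Lemma \ref{sphere} to the vectors $z(P)/|z(P)|$.
\end{proof}

To prove Proposition \ref{pband}, sort the points of the band by their type and by the integers
$$\left\lfloor\frac{s\,u_v(P)}{c_0\epsilon H}\right\rfloor\qquad(v\in S).$$
Lemma \ref{cell} applies to each class. By \eqref{usum}, these integers are non-negative and have sum at most $2s/(c_0\epsilon)$. So the number of classes is at most
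$$n^s\binom{s+\lfloor2s/(c_0\epsilon)\rfloor}{s}\leq(c_2/\epsilon)^s.$$
This proves the proposition. \qed

\section{The number of bands (I), the proof of Proposition \ref{pscales}}\label{roth}

\subsection{Roth's Method with Varying Targets}
Let $d_1,\dots,d_q$ be positive integers, and let $F\in\Z[X_1,\dots,X_q]$ be non-zero, of degree at most $d_j$ in $X_j$. Write $\|F\|$ for the largest absolute value of a coefficient. For a multi-index $\mathbf i$ put
$$F_{\mathbf i}=\frac{\partial^{\mathbf i}F}{i_1!\cdots i_q!}.$$
The \emph{index} of $F$ at a point is the least value of $\sum i_j/d_j$ for which $F_{\mathbf i}$ does not vanish there. We need Evertse's sharp version of Roth's lemma, which we quote with weakened constants.

\begin{lemma}\label{evertse}
There is an absolute constant $b\geq1$ with the following property. Suppose that $q\geq8$ and that $d_j/d_{j+1}\geq q^b$ for $j<q$. Let $\beta_1,\dots,\beta_q$ be algebraic numbers with
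$$d_jh(\beta_j)\geq q^{bq}\big(d_1+\dots+d_q+\log\|F\|\big)\qquad(1\leq j\leq q).$$
Then the index of $F$ at $(\beta_1,\dots,\beta_q)$ is less than $1$.
\end{lemma}

\begin{proof}
This follows from Theorem 3 of \cite{Ev}.
\end{proof}

In the next lemma the target $a$ may depend both on the place and on the approximating number.

\begin{lemma}\label{targets}
Let $\TT$ be a finite set of algebraic integers, and let $\gamma\geq0$. Let $E$ be a number field containing $\TT$, and let $W$ be a finite set of places of $E$. Let $\lambda_w,\gamma_w$, for $w\in W$, be non-negative numbers with $\sum\lambda_w\geq16$ and $\sum\gamma_w\leq\gamma$.

Let $\mathcal B\subset E\setminus\TT$ be finite. Suppose that for each $\beta\in\mathcal B$ and each $w\in W$ there is $a\in\TT$ with
\begin{equation}\label{approx}
n_w\log^+\frac1{|\beta-a|_w}\geq\lambda_wh(\beta)-\gamma_w.
\end{equation}
Put $\kappa=2+\log\#W$. Then the numbers $h(\beta)$, $\beta\in\mathcal B$, meet only $O(\kappa\log\kappa)$ of the intervals $[2^i,2^{i+1})$ with $i\geq0$. The implied constant depends only on $\TT$ and $\gamma$.
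\end{lemma}

\begin{proof}
In this proof constants depend only on $\TT$ and $\gamma$. Let $d_0=[\Q(\TT):\Q]$, and put
$$q=8+\lceil8\log(2d_0\#W)\rceil\ll\kappa.$$
We claim that, for a large enough constant $C$, there are no $\beta_1,\dots,\beta_q\in\mathcal B$ whose heights $h_j=h(\beta_j)$ satisfy
\begin{equation}\label{chain}
h_1\geq Cq^{bq},\qquad h_{j+1}\geq2q^bh_j\quad(1\leq j<q).
\end{equation}
The claim implies the lemma. Indeed, the heights above $Cq^{bq}$ can then be covered, starting from the smallest, by fewer than $q$ intervals of the form $[Y,2q^bY)$. These intervals and $[1,Cq^{bq}]$ together meet $O(q\log q)$ dyadic intervals.

Suppose that \eqref{chain} holds. Take $\Lambda\geq4h_q$, and put $d_j=\lceil\Lambda/h_j\rceil$ and $\sigma=d_1+\dots+d_q$. Then
\begin{equation}\label{degrees}
\Lambda\leq d_jh_j\leq\tfrac54\Lambda,\qquad d_j/d_{j+1}\geq q^b,\qquad\sigma\leq3\Lambda/h_1.
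\end{equation}
For $w\in W$, let $\mathbf a_w=(a_{w1},\dots,a_{wq})\in\TT^q$ be the tuple of targets that \eqref{approx} assigns to $\beta_1,\dots,\beta_q$.

We construct a non-zero $F\in\Z[X_1,\dots,X_q]$, of degree at most $d_j$ in $X_j$, with index at least $q/4$ at every $\mathbf a_w$. There are $U=\prod(d_j+1)\leq2^\sigma$ unknown coefficients. By Hoeffding's inequality, at most $e^{-q/8}U$ of the multi-indices with $0\leq i_j\leq d_j$ have $\sum i_j/d_j<q/4$.

Write each condition $F_{\mathbf i}(\mathbf a_w)=0$ in an integral basis of $\Q(\TT)$. This gives at most $d_0\,\#W\,e^{-q/8}U\leq U/2$ linear equations, with integer coefficients of size $e^{O(\sigma)}$. By Siegel's lemma there is a solution $F\neq0$ with $\log\|F\|\ll\sigma$.

By \eqref{chain} and \eqref{degrees}, Lemma \ref{evertse} applies when $C$ is large. It provides $G=F_{\mathbf i^0}$, with $\sum i^0_j/d_j<1$, that does not vanish at $\boldsymbol\beta=(\beta_1,\dots,\beta_q)$. The polynomial $G$ has integer coefficients, $\log\|G\|\ll\sigma$, and its index at each $\mathbf a_w$ is at least $q/4-1\geq q/8$.

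Let $\chi_w=1$ for archimedean $w$, and $\chi_w=0$ otherwise. Put
$$B_w=n_w\Big(\sum_jd_j\log^+|\beta_j|_w+C'\chi_w\sigma\Big),$$
where $C'$ is a large constant. At every place of $E$ we have $n_w\log|G(\boldsymbol\beta)|_w\leq B_w$.

For $w\in W$ we do better by expanding $G$ about $\mathbf a_w$. The Taylor coefficients are algebraic integers whose conjugates have size $e^{O(\sigma)}$. Every non-zero term has $\sum i_j/d_j\geq q/8$, and so $\sum i_jh_j\geq\Lambda q/8$. In each term we use
$$|\beta_j-a_{wj}|_w^{i_j}\leq\min\{1,|\beta_j-a_{wj}|_w\}^{i_j}\,\max\{1,|\beta_j-a_{wj}|_w\}^{d_j},$$
and bound the first factor by \eqref{approx}. This yields
$$n_w\log|G(\boldsymbol\beta)|_w\leq B_w+\gamma_w\sigma-\lambda_w\Lambda q/8.$$
Summing over all places, the product formula and \eqref{degrees} give
$$0\leq\sum_jd_jh_j+(C'+\gamma)\sigma-2\Lambda q\leq\Lambda\Big(\frac{3(C'+\gamma)}{h_1}-\frac34q\Big).$$
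This is false when $C$ is large.
\end{proof}

\subsection{Passing to Division Points}
We now prove Proposition \ref{pscales}. Only $O(1)$ bands have level below $H_0$, so we may assume that $h_D(P)\geq H_0$.

Sort the points by their type and by the numbers
$$\mu_v=\frac1{4s}\left\lfloor\frac{4s\,u_v(P)}{h_D(P)}\right\rfloor\qquad(v\in S).$$
By \eqref{usum}, we have $1/2\leq\sum\mu_v\leq1$ if $H_0$ is large. So there are at most $n^s\binom{5s}{s}\leq c^s$ classes. We fix one of them. Its points satisfy
\begin{equation}\label{class}
n_v\delta_v(P,A_v)\geq\mu_vh_D(P)\qquad(v\in S),
\end{equation}
with poles $A_v$ and numbers $\mu_v$ that do not depend on $P$.

Embed $X$ in $J$ by $j(P)=[P-A_1]$. Embed $J$ in projective space by a symmetric very ample line bundle, with canonical height $\hat h$. For a positive integer $m$, multiplication by $m$ induces an \'etale cover
$$\pi:X'=[m]^{-1}(j(X))\longrightarrow X.$$
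Let $T=\pi^{-1}(\{A_1,\dots,A_n\})$. Choose a quotient $\psi$ of two linear forms over $k$ that is non-constant on every component of $X'$, and whose denominator does not vanish on $T$. After multiplying $\psi$ by an integer, we may assume that $\TT=\psi(T)$ consists of algebraic integers.

For each $P$ choose $P'\in\pi^{-1}(P)$, and put $\beta=\psi(P')$. If $H_0$ is large in terms of $m$ and $\psi$, then $\beta$ is defined and does not lie in $\TT$. Moreover
$$h(\beta)\leq\hat h(P')+O(1)=m^{-2}\hat h(j(P))+O(1)\leq c_3m^{-2}h_D(P),$$
where $c_3$ does not depend on $m$. We fix $m$ with $m^2\geq32c_3$. From now on $m$, $\psi$ and $\TT$ depend only on $X$ and $t$. Comparing heights on $X'$ for the lower bound, we obtain
\begin{equation}\label{compare}
h_D(P)\ll h(\beta)\leq h_D(P)/32.
\end{equation}

Let $E$ be the field generated over $K$ by $J[m]$, $T$ and all the points $P'$. The points $j(P)$ generate a subgroup of $J(K)$ of rank at most $r+1$, and such a group has a system of at most $r+1+2g$ generators. Over a field containing $J[m]$, dividing one point by $m$ requires an extension of degree at most $m^{2g}$. Hence $[E:K]\leq c^{r+1}$. If $W$ is the set of places of $E$ above $S$, then
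\begin{equation}\label{Wsize}
\log\#W\ll r+1+\log s.
\end{equation}

Let $w\in W$ lie above $v$. Since $\pi$ is \'etale, functoriality of local heights gives
$$\delta_v(P,A_v)=\sum_{A'\in\pi^{-1}(A_v)}\delta_w(P',A')+O_w(1),$$
where the distances on the right are taken on $X'$. All terms but the largest are $O_w(1)$. Let $A'$ give the largest term, and put $a=\psi(A')\in\TT$.

The function $1/(\psi-a)$ has a pole at $A'$. So \eqref{weil}, \eqref{class} and \eqref{compare} give
$$n_w\log^+\frac1{|\beta-a|_w}\geq n_w\big(\delta_v(P,A_v)-O_w(1)\big)\geq32\,\frac{n_w}{n_v}\,\mu_v\,h(\beta)-n_wO_w(1).$$
This is \eqref{approx} with $\lambda_w=32\mu_vn_w/n_v$. We have $\sum_w\lambda_w=32\sum_v\mu_v\geq16$, and the error terms have bounded sum.

By Lemma \ref{targets} and \eqref{compare}, our class meets $O(\kappa\log\kappa)$ bands, where $\kappa\ll r+2+\log s$ by \eqref{Wsize}. Summing over the classes completes the proof. \qed

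\section{Part II: Strategy, outline and definitions}\label{partII}

In this part $Y$ is a curve over a number field $k$. The function $t\in k(Y)$ has at least two poles, all $k$-rational and all of the same order $e$. The field $M$ is an extension of $k$ of bounded degree, and $\RR\subset Y(M)$ is a set of points with $t(R)\in\Z$.

We use the notation of Part I for $Y$, $M$ and $\RR$, with $S$ the set of archimedean places of $M$. Thus $s$ is bounded, and there are $O(1)$ types. By \eqref{weil}, every archimedean place $v$ satisfies
\begin{equation}\label{arch}
\delta_v(R,A_v(R))=e^{-1}\log^+|t(R)|+O(1).
\end{equation}
Consequently $h_D(R)=e^{-1}\log^+|t(R)|+O(1)$, and
\begin{equation}\label{onepar}
\|u(R)-u(R')\|_1\leq|h_D(R)-h_D(R')|+O(1).
\end{equation}

\begin{prop}\label{prank}
If $Y$ has positive genus and $\RR$ has rank $r$, then every band has $O((r+2)^2)$ points.
\end{prop}

\begin{proof}
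Bands of bounded level have $O(1)$ points by Proposition \ref{psmall}. For a band of large level $H$, choose $\rho$ and $\epsilon$ as in \eqref{eps}. We may arrange that $\epsilon H$ exceeds any given constant.

Divide $[H,2H)$ into $O(1/\epsilon)=O(\rho)$ intervals of length at most $c_0\epsilon H/2$. By \eqref{onepar}, Lemma \ref{cell} applies to the points of one type whose heights lie in one interval. It shows that there are $O(\rho)$ of them. Finally, $\rho\leq r+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
Let $Y$ be the smooth projective model of $w^2=f(x)$, and let $t=x$. This function has two simple poles, and we take $k$ to be their field of definition. Each solution $(x,y)$ gives a point $(x,y\sqrt d)$ over $M=k(\sqrt d)$. By Lemma \ref{rank}, these points form a set of rank $O(\omega(d)+1)$. There are $O(1)$ points with $h_D<1$. For the others, combine Propositions \ref{pscales} and \ref{prank}.
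\end{proof}

We turn to Theorem \ref{fibres}.

\noindent\textbf{Definition of $Y$, $M$ and $\RR$ for Theorem \ref{fibres}.} Let $Y\to\mathbb P^1$ be the Galois closure of $t:X\to\mathbb P^1$ over $\overline\Q$, with group $G$. The number of poles of $t$ on $Y$ is the index in $G$ of a cyclic inertia group at infinity. If this index were $1$, then $G$ would be cyclic, $Y$ would equal $X$, and $t$ would have a single pole. So there are at least two poles, and they have the same order.

Let $k$ be a Galois number field over which $Y$, its maps to $X$, the elements of $G$, the poles and the ramification points are all defined. Let $M$ be the compositum of $k$ and the Galois closure of $K$.

We discard the finitely many critical values of $t$. Suppose that $\Q(P_\tau)\cong K$. Since $[K:\Q]=\nu$, the fibre of $X$ over $\tau$ is a single Galois orbit. Away from the critical values, $Y$ is a component of the $\nu$-fold fibre product of $X$ over $\mathbb P^1$, and its $\nu$ projections run through the fibre of $X$. Hence any point $R_\tau\in Y$ above $\tau$ satisfies
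\begin{equation}\label{generate}
k(R_\tau)=M.
\end{equation}
We let $\RR$ consist of one such point for each $\tau\in[1,N]$ with $\Q(P_\tau)\cong K$.

\noindent\textbf{Definition of small and large points.} Put
$$\LL=2+\sum_{p\mid\Delta_K}\log p.$$
A band of level $H$, and each of its points, is \emph{small} if $H\leq\LL^2$, and \emph{large} otherwise.

Since $M$ has bounded degree, $\log|\Delta_M|\ll\LL$. If $Y$ has positive genus, Lemma \ref{rank} and Proposition \ref{prank} show that every band has $O(\LL^2)$ points. For small bands the following bound, proved in Section \ref{ram}, is stronger.

\begin{prop}\label{pram}
If $Y$ has positive genus, the band of level $H$ has $O((1+H/\LL)^2)$ points.
\end{prop}

\begin{proof}[Proof of Theorem \ref{fibres}]
Suppose first that $Y$ has positive genus. All non-empty bands have level at most $\ell$, where $2\leq\ell\ll\log N$, and $O(1)$ points lie in no band. By Proposition \ref{pram}, the number of small points is
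$$\ll\log\ell+\frac{\min\{\ell,\LL^2\}^2}{\LL^2}\ll\ell.$$
Large points exist only if $\LL^2<\ell$. Their number is then
$$\ll\LL^2\log(2\ell/\LL^2)\ll\ell.$$

Suppose now that $Y$ has genus zero. Choose a coordinate $y\in k(Y)$ with divisor $A_1-A_2$. By \eqref{weil},
$$\log|y(R)|_v=\delta_v(R,A_2)-\delta_v(R,A_1)+O_v(1).$$
Let $R_\tau$ and $R_{\tau'}$ have the same type, with $1/2\leq\tau/\tau'\leq2$. Then $\log|y(R_\tau)/y(R_{\tau'})|_v=O_v(1)$ at every place. At finite places this follows from integrality, and at archimedean places from \eqref{arch}.

So the quotient $y(R_\tau)/y(R_{\tau'})$ has bounded height and bounded degree. By Northcott's theorem it takes $O(1)$ values. Each dyadic range of $\tau$ therefore contributes $O(1)$ points, and the total is $O(\log N)$.
\end{proof}

\section{Small points (II), the proof of Proposition \ref{pram}}\label{ram}

We will gain from the finite places in Lemma \ref{gap}. Let $\mathcal Z\subset Y(k)$ be the set of ramification points of $t$, and put $b_0=\#\mathcal Z$.

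\begin{lemma}\label{inertia}
There is a finite set of primes, depending only on $X$ and $t$, with the following property. If $p\mid\Delta_K$ lies outside this set, and $w$ is a place of $M$ above $p$, then every $R\in\RR$ has the same reduction at $w$ as some point of $\mathcal Z$.
\end{lemma}

\begin{proof}
Let $1\neq\phi\in G$. The graph of $\phi$ meets the diagonal transversally at the fixed points of $\phi$, and these lie in $\mathcal Z$. By functoriality of local heights,
\begin{equation}\label{fixed}
\delta_w(R,\phi R)=\sum_{\phi B=B}\delta_w(R,B)+O_w(1).
\end{equation}
We exclude the primes that ramify in $k$, and those at which the error term in \eqref{fixed} can be non-zero for some $\phi$.

The field $M$ is Galois over $\Q$, and $p$ ramifies in $M$ but not in $k$. So the inertia group of $w$ in $\mathrm{Gal}(M/k)$ contains an element $\sigma\neq1$. By \eqref{generate} we have $\sigma R\neq R$. Both points lie in the same fibre, so $\sigma R=\phi R$ for some $\phi\neq1$ in $G$.

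Since $\sigma$ is in the inertia group, $\delta_w(R,\phi R)>0$. By \eqref{fixed}, $\delta_w(R,B)>0$ for some $B\in\mathcal Z$.
\end{proof}

If $\LL$ is bounded, Proposition \ref{pram} follows from Proposition \ref{prank}. We may therefore assume that $\LL$ is large. The primes to which Lemma \ref{inertia} applies then satisfy $\sum\log p\geq\LL/2$.

Let $R_1,\dots,R_m\in\RR$ be distinct. At a place $w$ as in Lemma \ref{inertia}, they fall into at most $b_0$ residue classes. By the Cauchy--Schwarz inequality, at least $m^2/b_0-m$ ordered pairs $i\neq j$ have the same reduction. Each such pair has $\delta_w(R_i,R_j)\geq(\log p)/[M:\Q]$.

Since $\sum_{w\mid p}n_w=1$ and $[M:\Q]$ is bounded, there is a constant $c_4>0$ such that
\begin{equation}\label{gain}
\sum_{i\neq j}\ \sum_{w\notin S}n_w\delta_w(R_i,R_j)\geq c_4\LL\Big(\frac{m^2}{b_0}-m\Big).
\end{equation}

Put $\theta=c_4/(4b_0)$, and divide $[H,2H)$ into $O(1+H/\LL)$ intervals of length at most $\theta\LL$. Suppose that $R_1,\dots,R_m$ have the same type, and that their heights lie in one of these intervals. Lemma \ref{gap}, \eqref{onepar} and \eqref{gain} give
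$$0\leq\Big|\sum_{i=1}^mz(R_i)\Big|^2\leq O(mH)+m^2\big(\theta\LL+O(1)\big)-c_4\LL\Big(\frac{m^2}{b_0}-m\Big).$$
As $\LL$ is large, the term $O(1)$ is at most $\theta\LL$. It follows that $2\theta\LL m^2\ll m(H+\LL)$, and so $m\ll1+H/\LL$. Summing over the types and the intervals proves the proposition. \qed

\end{document}
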